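\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Tab}{{\sf Tab}}
\newcommand{\code}{{\sf code}}
\newcommand{\fn}{{\mathfrak n}}

\begin{document}
\pagestyle{plain}
\title{Conormal spaces and the tableau test in Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the tableau test of A.~St.~Dizier and A.~Yong for the
vanishing of Schubert intersection numbers. A transverse intersection point
supplies a basis of the strictly upper triangular matrices. Keeping one row of
each basis element produces the tableau. A maximum flow decides whether a
tableau exists. Neither Schubert polynomials nor polytopes are needed.
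\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $B$ and $B_-$ be the groups of upper and lower triangular matrices in
$GL_n=GL_n({\mathbb C})$, and let $X=GL_n/B$ be the flag variety. Regard
$w\in S_n$ as the matrix sending $e_j$ to $e_{w(j)}$. An \emph{inversion} of $w$
is a pair $(i,j)$ with $i<j$ and $w(i)>w(j)$; let $\ell(w)$ count these. The
\emph{Schubert cell}
\[X_w^{\circ}=B_-wB/B\]
is smooth of codimension $\ell(w)$. Its closure $X_w$ is obtained by adding cells
of larger codimension. Write $\sigma_w\in H^*(X)$ for the class of $X_w$. The
longest permutation $w_0$ gives the class of a point.

Call $(w^{(1)},\ldots,w^{(k)})\in S_n^k$ a \emph{Schubert problem} if the lengths
$\ell(w^{(s)})$ add up to $\dim X=\binom n2$. Its \emph{intersection number} is
the coefficient of $\sigma_{w_0}$ in $\sigma_{w^{(1)}}\cdots\sigma_{w^{(k)}}$.
Equivalently, for general $g_1,\ldots,g_k\in GL_n$, it is
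\begin{equation}\label{eqn:count}
C_{w^{(1)},\ldots,w^{(k)}}=\#\left(g_1X_{w^{(1)}}\cap\cdots\cap g_kX_{w^{(k)}}\right).
\end{equation}

When is this number zero? K.~Purbhoo \cite{Purbhoo} turned the question into one
about generic subspaces of triangular matrices; for related uses of tangent
spaces see P.~Belkale \cite{Belkale} and P.~Belkale--S.~Kumar \cite{BK}. From
Purbhoo's criterion, I.~Pak--C.~Robichaux \cite{PR:random} obtained a randomized
polynomial-time algorithm. In another direction, A.~St.~Dizier--A.~Yong \cite{SY}
used Newton polytopes of Schubert polynomials to find a sufficient condition for
vanishing that can be checked in deterministic polynomial time. Their test was
later applied to disprove saturation for Schubert coefficients \cite{PR:sat}.

\subsection{Vanishing criterion}
Our purpose is to derive that test directly from (\ref{eqn:count}). The
\emph{Rothe diagram} of $w$, in matrix coordinates, is
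\[D(w)=\{(i,w(j)) : (i,j)\text{ is an inversion of }w\}\subseteq [n]\times[n].\]
Place $D(w^{(1)}),\ldots,D(w^{(k)})$ side by side to form
$D(w^{(1)},\ldots,w^{(k)})\subseteq[n]\times[kn]$.

Suppose $D\subseteq[n]\times[m]$, and $\alpha\in{\mathbb Z}_{\geq0}^n$ has sum
$\#D$. Let $\Tab(D,\alpha)$ consist of the labellings $T:D\to[n]$ in which:
\begin{itemize}
\item[(a)] labels strictly increase down each column;
\item[(b)] labels in row $i$ are at most $i$;
\item[(c)] each $r\in[n]$ is used exactly $\alpha_r$ times.
\end{itemize}
Put $\delta=(n-1,n-2,\ldots,1,0)$. The following is \cite[Theorem~1.1]{SY}, with
an explicit running time.

\begin{theorem}\label{thm:main}
Let $D=D(w^{(1)},\ldots,w^{(k)})$ be the diagram of a Schubert problem. Then
\[\Tab(D,\delta)=\emptyset\implies C_{w^{(1)},\ldots,w^{(k)}}=0.\]
Whether $\Tab(D,\delta)$ is empty can be decided in $O(kn^2+n^5)$ steps.
\end{theorem}

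The idea is that a point of the intersection (\ref{eqn:count}) gives a basis of
the space $\fn$ of strictly upper triangular $n\times n$ matrices, with one rank
one matrix for each box of $D$. We erase all but one row of each matrix, in such
a way that a basis remains. The index of the surviving row is the label of the
box.

\begin{example}
For the problem $(213,132,132)$, the diagram has three boxes. They lie in rows
$1,2,2$ and in different columns. Up to scalars, their matrices have the form
\[
\begin{pmatrix}0&\mathbf{1}&\boldsymbol{p}\\0&0&0\\0&0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0&\boldsymbol{q}\\0&0&1\\0&0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0&q'\\0&0&\mathbf{1}\\0&0&0\end{pmatrix}.
\]
These are a basis of $\fn$ when $q\neq q'$. If, say, $q\neq0$, then keeping only
the rows with bold entries leaves a basis. This gives the labels $1,1,2$. There
are two $1$'s and one $2$ because the first two rows of $\fn$ have dimensions two
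and one.\qed
\end{example}

The proof of Theorem~\ref{thm:main} quotes two general results: Kleiman
transversality, which already underlies (\ref{eqn:count}), and the
Ford--Fulkerson algorithm. The passage from an intersection point to a basis of
$\fn$ is one direction of Purbhoo's criterion \cite[Corollary~2.6]{Purbhoo}; we
include its proof. Our contribution is the observation that the tableau can be
read off from this basis (Proposition~\ref{prop:rows}). A closely related
determinant is expanded in recent work of T.~Lam \cite{Lam}; see
Section~\ref{sec:lam}.

\subsection{Organization}
Section~\ref{sec:2} turns bases into tableaux. Section~\ref{sec:3} gives the
algorithm. Section~\ref{sec:4} constructs the basis and proves
Theorem~\ref{thm:main}, along with its stronger asymmetric form,
Theorem~\ref{thm:asym}. Section~\ref{sec:5}, on which these proofs do not depend,
compares the argument with earlier work.

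\section{Bases of rank one matrices}\label{sec:2}

Following A.~Adve, C.~Robichaux and A.~Yong \cite{ARY}, call $T:D\to[n]$
\emph{perfect of content $\alpha$} if it satisfies (b), (c) and
\begin{itemize}
\item[(a$'$)] no label is repeated within a column.
\end{itemize}
As they observed, nothing is lost by weakening (a) to (a$'$).

\begin{lemma}\label{lem:sort}
$\Tab(D,\alpha)\neq\emptyset$ if and only if $D$ has a perfect labelling of
content $\alpha$.
\end{lemma}
\begin{proof}
Clearly (a) implies (a$'$). Conversely, sort each column of a perfect labelling.
If the $t$-th box of a column is in row $i$, then the top $t$ boxes carry labels
at most $i$. Hence the $t$-th smallest label is at most $i$, and sorting
preserves (b).
\end{proof}

Next is a form of the Steinitz exchange lemma.

\begin{lemma}\label{lem:exchange}
Let $v_1,\ldots,v_N$ be a basis of a direct sum $\bigoplus_r V_r$. One can replace
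each $v_j$ by its component in some $V_r$ so that the result is again a basis.
\end{lemma}
\begin{proof}
Since $v_1$ is outside the span of $v_2,\ldots,v_N$, so is one of its components.
Replacing $v_1$ by that component gives a basis. Now treat $v_2,\ldots,v_N$ in
turn.
\end{proof}

\begin{proposition}\label{prop:rows}
Suppose $\fn$ has a basis $\{M_x\}_{x\in D}$ such that, for each box $x=(i,c)$,
\[M_x=u_x\,\varphi_c,\]
where $u_x\in\langle e_1,\ldots,e_i\rangle$ is a column vector and $\varphi_c$ is
a row vector depending only on $c$. Then $D$ has a perfect labelling $T$ of
content $\delta$, such that row $T(x)$ of $M_x$ is nonzero for all $x$.
\end{proposition}
\begin{proof}
Write $\fn=\bigoplus_r V_r$, where $V_r$ consists of the matrices in $\fn$ that
vanish outside row $r$. By Lemma~\ref{lem:exchange}, there are labels $T(x)$ such
that the components $M'_x\in V_{T(x)}$ of the $M_x$ form a basis. In particular,
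row $T(x)$ of $M_x$ is nonzero. For $x=(i,c)$, the rows of $M_x$ below row $i$
vanish, which gives (b). Also, $M'_x$ is a multiple of $e_{T(x)}\varphi_c$. So
equal labels in column $c$ would give proportional basis vectors, which proves
(a$'$). Finally, the $M'_x$ with $T(x)=r$ form a basis of $V_r$, and
$\dim V_r=n-r$. This is (c).
\end{proof}

\section{Tableaux, and a network flow}\label{sec:3}

Consider a network with integer capacities, $A$ arcs, and maximum flow value at
most $N$, where $N\geq1$. The Ford--Fulkerson algorithm \cite{FF} finds a maximum
flow that is integral. It makes at most $N$ augmentations and takes $O(AN)$
steps. We apply it to a variant of the classical network for $0$-$1$ matrices
with given row and column sums \cite{Gale}.

\begin{proposition}\label{prop:flow}
If $D$ has $N\geq1$ boxes, then one can decide whether $\Tab(D,\alpha)=\emptyset$
in $O(nN^2)$ steps.
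\end{proposition}
\begin{proof}
Take a vertex for each box $(i,c)\in D$, a vertex for each label $r\in[n]$, and a
vertex $[r,c]$ for each label $r$ and nonempty column $c$. Add a source and a
sink, and draw the following arcs with the indicated capacities:
\[
\text{source}\xrightarrow{\ 1\ }(i,c)\xrightarrow[\ \text{if } r\leq i\ ]{1}[r,c]
\xrightarrow{\ 1\ }r\xrightarrow{\ \alpha_r\ }\text{sink}.
\]
Since $\sum_r\alpha_r=N$, an integral flow of value $N$ saturates all arcs at the
source and at the sink. Each box $(i,c)$ sends its unit to a single $[r,c]$; give
that box the label $r$. The second, third and fourth kinds of arc enforce (b),
(a$'$) and (c), respectively. Conversely, a perfect labelling of content $\alpha$
routes one unit through each box within these capacities. So by
Lemma~\ref{lem:sort}, $\Tab(D,\alpha)\neq\emptyset$ exactly when the maximum flow
value is $N$. There are $O(nN)$ arcs.
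\end{proof}

\section{Schubert cells and tableaux}\label{sec:4}

\subsection{Transversality}
The \emph{conormal space} of a smooth subvariety $Y\subseteq X$ at $p\in Y$ is
the annihilator of $T_pY$ in $T_p^*X$.

\begin{Fact}[Kleiman transversality \cite{Kleiman}]\label{fact:kleiman}
Let $Y_1,\ldots,Y_k$ be smooth locally closed subvarieties of $X$, and let
$(g_1,\ldots,g_k)\in GL_n^k$ be general. At every point of $\bigcap_s g_sY_s$, the
sum of the conormal spaces of the $g_sY_s$ is direct. In particular, there is no
such point if the codimensions add up to more than $\dim X$.
\end{Fact}

\subsection{Conormal spaces have rank one bases}
Let $o=B/B\in X$. Then $T_oX={\mathfrak{gl}}_n/{\mathfrak b}$, where
${\mathfrak b}$ is the space of upper triangular matrices. The pairing
${\rm tr}(MM')$ identifies $T_o^*X$ with $\fn$, and $B$ acts on both spaces by
conjugation. The matrix units $E_{ij}\in\fn$ and
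$E_{ji}\in{\mathfrak{gl}}_n/{\mathfrak b}$, for $i<j$, are dual bases.

\begin{lemma}[\emph{cf.}~{\cite[Section~2]{Purbhoo}}]\label{lem:conormal}
If $o\in gX_w^{\circ}$, then for some $b\in B$ the conormal space of
$gX_w^{\circ}$ at $o$ has the basis
\[\{bE_{ij}b^{-1} : (i,j)\text{ is an inversion of }w\}.\]
\end{lemma}
\begin{proof}
By hypothesis, $b:=gb_-w$ lies in $B$ for some $b_-\in B_-$. Hence
$gX_w^{\circ}=bY$, where $Y$ is the orbit of $o$ under the group $w^{-1}B_-w$. The
Lie algebra of this group is spanned by the $E_{ji}$ with $w(j)\geq w(i)$. Its
image $T_oY$ is therefore spanned by the $E_{ji}$ with $i<j$ and $w(i)<w(j)$. So
the $E_{ij}$ with $i<j$ and $w(i)>w(j)$ are a basis of the annihilator of $T_oY$.
Now apply $b$.
\end{proof}

\subsection{The asymmetric test}
Let $\code(w)=(c_1(w),\ldots,c_n(w))$ list the sizes of the rows of $D(w)$. Write
$C_{w^{(1)},\ldots,w^{(k-1)}}^{w}$ for the coefficient of $\sigma_w$ in
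$\sigma_{w^{(1)}}\cdots\sigma_{w^{(k-1)}}$. The bases $\{\sigma_w\}$ and
$\{\sigma_{w_0w}\}$ are Poincar\'e dual \cite[Section~10.2]{Fulton}, so
\begin{equation}\label{eqn:dual}
C_{w^{(1)},\ldots,w^{(k-1)}}^{w}=C_{w^{(1)},\ldots,w^{(k-1)},w_0w}.
\end{equation}
St.~Dizier and Yong also gave a sharper test, which comes out of the same
argument.

\begin{theorem}[{\cite[Theorem~4.7]{SY}}]\label{thm:asym}
Suppose $\ell(w^{(1)})+\cdots+\ell(w^{(k-1)})=\ell(w)$, and put
$D'=D(w^{(1)},\ldots,w^{(k-1)})$. Then
\[\Tab(D',\code(w))=\emptyset\implies C_{w^{(1)},\ldots,w^{(k-1)}}^{w}=0.\]
Whether $\Tab(D',\code(w))$ is empty can be decided in $O(kn^2+n^5)$ steps.
\end{theorem}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:asym}}
Assume $C_{w^{(1)},\ldots,w^{(k)}}>0$. Take general $g_1,\ldots,g_k$ and a point
$p$ of the intersection (\ref{eqn:count}). Apply Fact~\ref{fact:kleiman} to each
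of the finitely many $k$-tuples of Schubert cells. Since boundary cells have
larger codimension, $p$ lies in every $g_sX^{\circ}_{w^{(s)}}$. The sum of their
conormal spaces at $p$ is direct, so by dimension it is all of $T_p^*X$.
Multiplying every $g_s$ on the left by one element of $GL_n$, we may assume
$p=o$.

By Lemma~\ref{lem:conormal}, there are $b_1,\ldots,b_k\in B$ such that the
matrices
\begin{equation}\label{eqn:basis}
b_sE_{ij}b_s^{-1}=(\text{column $i$ of }b_s)\,(\text{row $j$ of }b_s^{-1})
\end{equation}
form a basis of $\fn$, as $s$ runs over $[k]$ and $(i,j)$ over the inversions of
$w^{(s)}$. Attach (\ref{eqn:basis}) to the box $(i,w^{(s)}(j))$ of the $s$-th
diagram in $D$. The first factor lies in $\langle e_1,\ldots,e_i\rangle$ because
$b_s$ is upper triangular. The second depends only on $(s,j)$, that is, on the
column of $D$ containing the box. Proposition~\ref{prop:rows} now gives a perfect
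labelling $T$ of content $\delta$, and $\Tab(D,\delta)\neq\emptyset$ by
Lemma~\ref{lem:sort}. This proves the implication in Theorem~\ref{thm:main}.

For Theorem~\ref{thm:asym}, use (\ref{eqn:dual}) and argue as above with
$w^{(k)}=w_0w$. Conjugating the whole basis by $b_k^{-1}$ before choosing $T$, we
may assume $b_k=1$. A box in row $i$ of the last diagram then carries a matrix
$E_{ij}$. Its only nonzero row is row $i$, so the box is labelled $i$. Each pair
$i<j$ is an inversion of exactly one of $w$ and $w_0w$. Thus the number of labels
$i$ in $D'$ is $n-i-c_i(w_0w)=c_i(w)$, and $\Tab(D',\code(w))\neq\emptyset$ by
Lemma~\ref{lem:sort}.

In both theorems, listing the inversions takes $O(kn^2)$ steps and produces at
most $\binom n2$ boxes. The running time follows from
Proposition~\ref{prop:flow}.\qed

\section{Comparisons to other arguments}\label{sec:5}

\subsection{Schubert polynomials}
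The proof in \cite{SY} represents $\sigma_w$ by the Schubert polynomial
${\mathfrak S}_w$. By positivity, a nonzero intersection number forces
$x^{\delta}$ to appear in $\prod_s{\mathfrak S}_{w^{(s)}}$. The Newton polytope of
each factor is a Schubitope, by a theorem of A.~Fink, K.~M\'esz\'aros and
A.~St.~Dizier \cite{FMS} that rests on the character formula of
W.~Kra\'skiewicz--P.~Pragacz \cite{KP}. Minkowski sums of generalized permutahedra
handle the product. Finally, results of \cite{ARY} convert lattice points to
tableaux, and tableaux to a linear program.

One can bypass the Newton polytopes by quoting a combinatorial formula for
${\mathfrak S}_w$, such as the balanced labellings of S.~Fomin, C.~Greene,
V.~Reiner and M.~Shimozono \cite{FGRS}. Conditions (a$'$) and (b) are built into
that formula, so the work moves into its proof. One also still needs the theorem
that ${\mathfrak S}_w$ represents $\sigma_w$. In the present proof,
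Proposition~\ref{prop:rows} and Lemma~\ref{lem:conormal} replace both inputs.

The polynomial method does give further results that we do not address, namely
those on Newton polytopes and the variant of Theorem~\ref{thm:asym} using other
monomials of ${\mathfrak S}_w$. On the other hand, \cite[Section~4.6]{SY} suggests
that the tests may lack a geometric meaning. Section~\ref{sec:4} supplies one: the
absence of a tableau is an obstruction to transversality.

\subsection{T.~Lam's placements}\label{sec:lam}
A \emph{placement} \cite{Lam} is a bijection from the disjoint union of the
inversion sets of $u$ and $v$ to that of $w$, sending each $(i,j)$ to some $(r,t)$
with $r\leq i<j\leq t$. Lam expands a determinant of rank one matrices, like those
in (\ref{eqn:basis}), as a signed sum over placements. He proves that $C_{u,v}^w$
is the rank of the resulting matrix of coefficients \cite[Theorem~1.6]{Lam}.

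The implication in Theorem~\ref{thm:asym} for $k=3$ can be deduced from this.
Placements that send two boxes of one column to the same row cancel in pairs, by
swapping the two images. However, the rank formula is a much deeper statement. Its
proof uses \cite{KP}, the Pieri rule, and filtrations of tensor products of
$B$-modules.

\subsection{K.~Purbhoo's doomed positions}
Given a Schubert problem, put a token at position $(i,j)$ of the board
$\{(r,t):1\leq r<t\leq n\}$ for each inversion $(i,j)$ of each $w^{(s)}$. The
problem is \emph{doomed} if some set $A$ of positions, closed under moving up and
moving right, holds more than $\#A$ tokens. Doomed problems have intersection
number zero \cite{Purbhoo}. In \cite[Section~5.3]{SY}, this test and the tableau
tests are compared through examples. A second use of Lemma~\ref{lem:exchange}
merges it with Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:both}
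If $C_{w^{(1)},\ldots,w^{(k)}}>0$, then the tokens can be moved weakly up and to
the right so that:
\begin{itemize}
\item[(i)] each position receives exactly one token;
\item[(ii)] tokens of one permutation $w^{(s)}$ that start in the same column end
in different rows.
\end{itemize}
Whether such moves exist can be decided in time polynomial in $n$ and $k$.
\end{proposition}
\begin{proof}
Tokens correspond to boxes $x$ of $D$. The matrix (\ref{eqn:basis}) is supported
on the positions $(r,t)$ with $r\leq i$ and $t\geq j$. Take the basis $\{M'_x\}$
from the proof of Proposition~\ref{prop:rows}, and apply Lemma~\ref{lem:exchange}
to it with $\fn=\bigoplus_{r<t}{\mathbb C}E_{rt}$. This selects one nonzero entry
of each $M'_x$, and every position is selected once. Move the token of $x$ to its
selected position, which is in row $T(x)$. Then (i) holds, and (ii) is (a$'$).

For the algorithm, replace the label vertices in Section~\ref{sec:3} by the
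positions $(r,t)$, each joined to the sink. If the tokens from column $c$ of $D$
start in column $j$ of the board, join $[r,c]$ to each position $(r,t)$ with
$t\geq j$. Give all arcs capacity $1$. Allow only one unit through each $[r,c]$,
by splitting it into two vertices joined by a unit arc. Integral flows of value
$\binom n2$ then correspond to the required moves.
\end{proof}

If such moves exist, the final rows of the tokens form a perfect labelling of
content $\delta$. Moreover, the problem is not doomed, since a token that starts
in $A$ stays in $A$. So Proposition~\ref{prop:both} detects every vanishing found
by Theorem~\ref{thm:main} or by a doomed position.

\end{document}
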